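\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tN}{\widetilde N}

\begin{document}

\title{The elliptic stochastic quantization of the exponential model\\
for every value of the charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the elliptic SPDE on $\R^4$ associated with the two dimensional
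exponential (H{\o}egh-Krohn) interaction. Albeverio, De Vecchi and Gubinelli
proved existence, uniqueness and dimensional reduction for charges
$|\alpha|<4\pi\sqrt{8-4\sqrt3}$. We remove this restriction. For every charge
the solutions with mollified noise converge, after an explicit multiplicative
renormalization, to a non-trivial limit. Above the critical value
$4\sqrt2\,\pi$ the limit solves the equation with critical charge. More
generally, we determine all the limits that can be obtained from non-negative,
non-decreasing non-linearities depending arbitrarily on the cut-off. They are
parametrized by the finite measures on the closed interval of charges up to
the critical one. Each is the unique solution of a singular SPDE, and its
restriction to a plane has the law of the corresponding Euclidean field.
\end{abstract}

\noindent\textbf{A.M.S. subject classification:} 60H15, 81T08, 35B27

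\noindent\textbf{Keywords:} stochastic quantization, elliptic SPDEs,
dimensional reduction, exponential interaction, freezing

\tableofcontents

\section{Introduction}

A scalar Euclidean quantum field in two dimensions is a probability measure on
distributions which, heuristically, has the form
\[
Z^{-1}\exp\Big(-\frac1{2\pi}\int_{\R^2}\Big(\frac12|\nabla\varphi|^2
+\frac{m^2}2\varphi^2+V(\varphi)\Big)\dd z\Big)\mathcal D\varphi .
\]
Stochastic quantization seeks such a measure as a marginal of the solution to
an SPDE. In the elliptic version, due to Parisi and Sourlas \cite{PS}, the
equation is
\begin{equation}\label{eq:formal}
(m^2-\Delta)\phi+V'(\phi)=\sqrt8\,\pi\,\xi\qquad\text{on }\R^4,
\end{equation}
with $\xi$ a white noise, and the measure should be the law of $\phi$
restricted to a plane. This is the dimensional reduction principle. Rigorous
versions for equations without ultraviolet divergences are proved in
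\cite{ADG20} and \cite[Section 2]{ADG}.

The exponential interaction $V'(\phi)=\lambda e^{\gamma\phi}$ goes back to
\cite{HK,AHK}. In our normalization the covariance of the free field behaves
like $\log(1/|x|)$, and the charges used in \cite{ADG} are
$\alpha=\sqrt8\,\pi\gamma$ and $\sigma=\sqrt{2\pi}\,\gamma$. On the plane the
Wick exponential is non-trivial exactly for $|\gamma|<2$. At $\gamma=2$ an
additional logarithmic factor gives the critical chaos \cite{DRSV,Pow}. For
$\gamma>2$ a stronger renormalization gives an atomic measure, which is not a
function of the field and whose law is expressed through the critical chaos
\cite{MRV,BH}. This phenomenon is called freezing.

Albeverio, De Vecchi and Gubinelli \cite[Theorems 25, 35, 37]{ADG} proved
existence, uniqueness, convergence of approximations and dimensional reduction
for \eqref{eq:formal} when $|\alpha|<4\pi\sqrt{8-4\sqrt3}$, that is
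$|\gamma|<2\sqrt3-2\simeq1.46$. As far as we know this is the best range in the
literature. Decay of correlations in the same range is proved in \cite{GHR},
and the $\sinh$ non-linearity is treated for $|\gamma|<\sqrt2$ in \cite{BDV}.
Oh, Robert and Wang \cite{ORW} argue heuristically that the elliptic equation
should be well posed for $|\gamma|<2$. For the parabolic equation on the torus
the range $|\gamma|<2$ is reached in \cite{HKK}, and with charges of both signs
in \cite{CH}.

\medskip
We now describe our results. Theorem~\ref{th:exp} covers every $\gamma>0$, and
by symmetry every $\gamma<0$. For $\gamma>2$ and noise mollified at scale $\e$,
the coupling constant has to be of order
\[
\e^{2\gamma-2}\,|\log\e|^{3\gamma/4}.
\]
The solutions then converge to the solution of an equation with non-linearity
$e^{2\phi}$. Unlike the supercritical chaos, the limit is a function of the
noise. Theorem~\ref{th:class} allows any non-negative, non-decreasing
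non-linearity $F_\e$, with no growth condition. One explicit quantity decides
whether the solutions go to $-\infty$ or are relatively compact. In the second
case every limit is a H{\o}egh-Krohn model with charges in $[0,2]$, and all
these models occur. Theorem~\ref{th:limit} gives existence and uniqueness for
the limit equations, with a remainder in $H^1_{\rm loc}$.
Theorem~\ref{th:red} gives their dimensional reduction and removes the spatial
cut-off.

The proof has two main steps. At each point the free field is a Brownian motion
in the logarithm of the scale, and we reflect this motion below a barrier of
slope close to $2$. The term subtracted by the reflection is bounded in
$H^1_{\rm loc}$, while the non-linearity of the reflected field is bounded in
$H^{-1}_{\rm loc}$ (Section~\ref{sec:prob}). This puts all charges within reach
of energy methods (Section~\ref{sec:spde}). For $\gamma>2$ the force is carried
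by peaks of width $\e$, on which the solution does not follow the free field.
In four dimensions there are about $\e^{-2}$ such peaks per unit volume, each
with capacity of order $\e^2$. We average them by means of a corrector
(Section~\ref{sec:conv}).

Several ideas are borrowed. The second step is a homogenization with a
``strange term'' \cite{CiMu,CM}, carried out with perturbed test functions
\cite{Ev}. The barrier, and the way the constant is identified for $\gamma>2$,
come from branching Brownian motion \cite{Bra,Rob}. The martingales of the
reflected motion are of Kennedy's type \cite{Ken}, and they play the role of
the truncated derivative martingales of \cite{DRSV}. The stability estimate
uses the bounded test function of \cite[Lemma 31]{ADG}, and our dimensional
reduction starts from \cite[Theorem 18]{ADG}.

We do not treat non-linearities that change sign, such as $\sinh$. The main
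theorems concern the local regularization used in \cite{GHR}; the non-local one
of \cite{ADG} is shown to converge only for $\gamma<2$.

\section{The equation with regularized noise}\label{sec:setting}

Fix $m>0$ and write $L=m^2-\Delta$, $G_M=(M^2-\Delta)^{-1}$ and $G=G_m$ on
$\R^4$. The field $X=\sqrt8\,\pi\,G\xi$ has covariance
$8\pi^2L^{-2}(x,x')=K_0(m|x-x'|)$. We assume the following throughout.

\begin{description}
\item[Hypothesis H$\rho$.] $\rho$ is a smooth, compactly supported probability
density on $\R^4$, and $\rho_\e=\e^{-4}\rho(\cdot/\e)$.
\item[Hypothesis H$F$.] For each $\e>0$ the function $F_\e:\R\to[0,\infty)$ is
continuous and non-decreasing.
\end{description}

Put $X_\e=\rho_\e*X$ and $T=\E X_\e(0)^2$, so that $\e e^{T}$ has a finite
positive limit. We always take $\e$ small, and $C,c$ denote positive constants
independent of $\e$. The regularized equation is
$L\phi_\e+F_\e(\phi_\e)=\sqrt8\,\pi\,\rho_\e*\xi$. For $u_\e=\phi_\e-X_\e$ it
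reads
\begin{equation}\label{eq:reg}
Lu_\e+F_\e(X_\e+u_\e)=0 .
\end{equation}
It has a unique solution of polynomial growth, by Lemma~\ref{lem:pde} below.

Let $\omega(x)=c\exp(-\delta\sqrt{1+|x|^2})$, with $\int\omega=1$ and $\delta$
so small that $|\nabla\omega|\le\frac m2\omega$ and
$|\Delta\omega|\le\frac{m^2}2\omega$. We write
$\LL=L^1(\PP\otimes\omega\,\dd x)$, and we let $H$ be the Sobolev space with
norm $\|v\|^2=\int\omega(|\nabla v|^2+m^2v^2)$. Its elements are always taken
quasi-continuous.

Let $\mathcal M$ be the set of finite positive measures on $[0,2]$, with the
weak topology, and let $|\nu|$ denote the total mass. For $0\le\gamma<2$ let
$\eta^\gamma$ be the Wick exponential ${:}e^{\gamma X}{:}$, and put
\[
N^\gamma=q_\gamma\eta^\gamma,\qquad q_\gamma=\frac{4-\gamma}{4-2\gamma}.
\]
In Section~\ref{sec:N} we complete this family with a $\sigma$-finite critical
measure $N^2$, and we show that none of these measures charges polar sets.

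\begin{definition}
Let $\nu\in\mathcal M$ and let $g:\R^4\to[0,1]$ be continuous. A solution of
\begin{equation}\label{eq:limit}
Lu+g\int_{[0,2]}e^{\gamma u}N^\gamma\,\nu(\dd\gamma)=0
\end{equation}
is a function $u\in H$ such that the second term is a Radon measure and
\eqref{eq:limit} holds in the sense of distributions.
\end{definition}

Theorem~\ref{th:limit} will show that there is exactly one solution
$u_{\nu,g}$. We write $u_\nu=u_{\nu,1}$. Our two main results are the
following.

\begin{theorem}\label{th:exp}
Let $\gamma,\lambda>0$ and $F_\e(h)=\lambda c_\e e^{\gamma h}$. Then
$u_\e\to u_\nu$ in $\LL$ as $\e\to0$, for the following $c_\e$ and $\nu$:
\[
\begin{array}{lll}
\gamma<2:\quad & c_\e=e^{-\gamma^2T/2}, & \nu=\lambda q_\gamma^{-1}\,\delta_\gamma,\\[2pt]
\gamma=2: & c_\e=T^{1/2}e^{-2T}, & \nu=\lambda(2\pi)^{-1/2}\,\delta_2,\\[2pt]
\gamma>2: & c_\e=(1+T)^{3\gamma/4}e^{-(2\gamma-2)T},\quad &
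\nu=\lambda_*\lambda^{2/\gamma}\,\delta_2 .
\end{array}
\]
Here $\lambda_*\in(0,\infty)$ depends only on $\gamma,\rho,m$. If $\lambda$ is
replaced by $\lambda_\e\to0$, then $u_\e\to0$. If it is replaced by
$\lambda_\e\to\infty$, then $\int\omega u_\e\to-\infty$ in probability.
\end{theorem}

To state the general result we introduce the concave barrier
\[
b_s=2s-\frac34\log\frac{T+1}{T+1-s},\qquad 0\le s\le T .
\]
Let $B$ be a standard Brownian motion, and reflect it below $b$:
\begin{equation}\label{eq:refl}
\Theta_s=\max_{r\le s}(B_r-b_r),\qquad R_s=B_s-\Theta_s,\qquad Y_s=b_s-R_s\ge0 .
\end{equation}
We measure the size of $F_\e$ by $S_\e=\E[F_\e(R_T)\wedge e^{2T}]$.

\begin{theorem}\label{th:class}
Fix a sequence $\e\to0$.
\begin{enumerate}
\item[(i)] If $S_\e$ is bounded, there are a subsequence and $\nu\in\mathcal M$
such that $u_\e\to u_\nu$ in $\LL$ along it.
\item[(ii)] If $S_\e\to\infty$, then $\int\omega u_\e\to-\infty$ in probability.
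\item[(iii)] For every $\nu\in\mathcal M$ there are $F_\e$ such that
$u_\e\to u_\nu$ in $\LL$.
\end{enumerate}
\end{theorem}

By (iii), $u_\nu$ is a function of $\xi$ alone. Taking $\rho$ radial, we also
see that the law of $X+u_\nu$ is invariant under the Euclidean group of $\R^4$.

We shall use two dual norms. For a distribution $Q$ let
\[
\|Q\|_*=\sup\{\langle Q,\omega\psi\rangle:\ \psi\in C_c^\infty,\ \|\psi\|\le1\},
\]
and let $\|Q\|_\flat$ be the same supremum restricted to $|\psi|\le1$. Then
$\|Q\|_\flat\le\|Q\|_*$ and $\|Q\|_\flat\le\int\omega|Q|$. Also
$\|Lv\|_*\le2\|v\|$ and $\langle Lv,\omega v\rangle\ge\frac34\|v\|^2$.
A positive measure $\sigma$ with $\|\sigma\|_*<\infty$ charges no polar set and
acts on $H$ by integration \cite[Chapter 2]{FOT}. If $v_i\rightharpoonup v$ in
$H$ then $|v_i-v|\rightharpoonup0$, so $v_i\to v$ in $L^1(\omega\sigma)$.

For a stationary field $\psi$ we put
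$\|\psi\|_M^2=\E[|\nabla\psi|^2+M^2\psi^2]$. In particular
$\|\psi\|_m^2=\E\|\psi\|^2$.

\begin{lemma}\label{lem:pde}
Let $F$ satisfy H$F$, let $W$ be continuous with polynomial growth, and let
$U\subset\R^4$ be open. The equation
\[
(M^2-\Delta)w=\mu,\qquad \mu=\one_UF(W-w),
\]
has a unique continuous solution of polynomial growth. It satisfies
$w=G_M\mu\ge0$, and the comparison principle holds in this class. Suppose that
$U=\R^4$ and that $W$ is stationary, with local suprema having all moments.
Then $w$ is stationary, $\|w\|_M<\infty$, and for jointly stationary $\psi$ and
$\vartheta\ge0$ with finite norm
\begin{equation}\label{eq:energy}
\E[\psi\mu]=\E[\nabla\psi\cdot\nabla w+M^2\psi w],\qquad
\|w\|_M\le\|\vartheta\|_M+\|G_MF(W-\vartheta)\|_M .
\end{equation}
\end{lemma}

\begin{proof}
Comparison follows from Kato's inequality. Let
$\zeta=(1+|\delta'x|^2)^{1/2}$ with $\delta'$ small. Then $0$ is a subsolution,
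and $A\zeta$ is a supersolution for $A=\sup W_+/\zeta+2F(0)/M^2$. This gives
existence, by exhaustion with balls. It also gives all moments for the local
suprema of $w$, hence for the local masses of $\mu$ and, by Caccioppoli's
inequality, for the local energy. The identity in \eqref{eq:energy} follows by
testing with $\psi$ times a cut-off and taking expectations. For the
inequality, take expectations in $\mu w\le\mu\vartheta+F(W-\vartheta)w$ and use
Cauchy--Schwarz.
\end{proof}

\section{Probabilistic analysis}\label{sec:prob}

\subsection{The reflected field}

We use the finite range decomposition of \cite{Bau}. Let $\chi\ge0$ be an even
Schwartz function with Fourier transform supported in $[-1,1]$ and
$\int_0^\infty r^3\chi(r)\dd r=8\pi^2$. The kernel of $r^4\chi(r\sqrt L)$ is
\[
\mathcal C_r(x)=(2\pi)^{-4}\int_{\R^4}\chi\big(\sqrt{|q|^2+m^2r^2}\big)
e^{iq\cdot x/r}\dd q .
\]
It is positive definite, and it is supported in $\{|x|\le r\}$ by the
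Paley--Wiener theorem. Moreover $\mathcal C_r(0)=1+O(r^2)$ and
$\int_0^\infty\mathcal C_r\,\dd r/r=8\pi^2L^{-2}$. On a larger probability
space we can therefore write $X=\lim_{r\downarrow0}X^{(r)}$, where the smooth
Gaussian fields $X^{(r)}$ have independent increments in $r$ and covariance
$\int_r^\infty\mathcal C_{r'}\dd r'/r'$.

The variance of $\rho_\e*X^{(r)}$ is continuous and strictly decreasing in $r$.
For $r\le1$ it equals $\log(1/(r\vee\e))+O(1)$. Let $r_\e(s)$ be the scale at
which it equals $s\in[0,T]$, and put
\[
B_s=\rho_\e*X^{(r_\e(s))},\qquad \F_s=\sigma(X^{(r)}:r\ge r_\e(s)).
\]
We allow $\e=0$, in which case $T=\infty$ and $b_s=2s$. When both cases appear
together, the objects with $\e=0$ carry a superscript $0$. The formula for
$\mathcal C_r$ gives the following properties.
\begin{description}
\item[(B1)] $B$ is stationary in $x$, each $B_\cdot(x)$ is a standard Brownian
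motion, and $B_T=X_\e$.
\item[(B2)] For $s\ge1$, the increments after time $s$ are independent of
$\F_s$ and have range of dependence at most $Ce^{-s}$.
\item[(B3)] $\E|\nabla B_s|^2\le Ce^{2s}$, and the process $\nabla B_\cdot(x)$
is independent of $B_\cdot(x)$, because the covariances are even.
\item[(B4)] $\F^0_n\subset\F_n$. As $\e\to0$, $B_s(x)$ and $\nabla B_s(x)$
converge to $B^0_s(x)$ and $\nabla B^0_s(x)$, uniformly in $s\le n$ and in
every $L^p(\PP)$.
\end{description}

We define the fields $\Theta_s,R_s,Y_s$ by applying \eqref{eq:refl} at each
point. Let $p_t$ be the density of $B_t(x)$, and put
\[
\pi_{s,t}(a,h)=\PP(R_t>h\mid R_s=a),\quad \pi_t(h)=\PP(R_t>h),\quad
d_s=\Big(\frac{T+1}{s(T+1-s)}\Big)^{3/2},
\]
with $d_s=s^{-3/2}$ if $T=\infty$. A sum of $d_n$ over a grid of mesh one in
$[s,t]\subset[1,T]$ is at most $CD(s,t)$, where
\[
D(s,t)=s^{-1/2}+(T+1-t)^{-1/2}.
\]
Finally, for $a\le2s$ and $0\le\gamma<2$ let
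\[
\EE_\gamma(s,a)=\frac{(4-\gamma)e^{\gamma a-\gamma^2s/2}
-\gamma e^{(4-\gamma)a-(4-\gamma)^2s/2}}{4-2\gamma}.
\]
This extends continuously to $\gamma=2$ by
$\EE_2(s,a)=(1+2(2s-a))e^{2a-2s}$. The next lemma concerns a single Brownian
motion and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(a)] For $1\le t\le T$, $h<b_t$ and $y>0$,
\[
\pi_t(h)\asymp\PP(B_t>h)\min\Big(1,\frac{b_t-h}t\Big),\qquad
\PP(Y_t<y)\le Cye^{2y-2t}d_t .
\]
\item[(b)] For $1\le s\le T-1$ and $f\ge0$ non-decreasing,
$\E\big[\E[f(R_T)|\F_s]^2\big]\le Ce^{2s}d_s(\E f(R_T))^2$. For $T=\infty$,
$\E\,\EE_\gamma(s,R_s)^2\le Ce^{2s}d_s$ uniformly in $\gamma\in[0,2]$.
\item[(c)] If $t\to\infty$, $h<b_t$ and $h/t\to\gamma\in(0,2]$, then
\[
\pi_t(h)=(\theta+o(1))\frac{2(b_t-h)}{\gamma(4-\gamma)t}\,p_t(h),\qquad
1\le\theta\le1+C(T+1-t)^{-1/2}.
\]
\item[(d)] If $t$, $T-t$ and $b_t-h$ tend to $\infty$ and
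$h_+/t\to\gamma\in[0,2]$, then for fixed $n\ge0$
\[
\pi_{n,t}(a,h-v)/\pi_t(h)-e^{\gamma v}\EE_\gamma(n,a)\to0,
\]
uniformly for bounded $v$ and bounded $a\le b_n$.
\end{enumerate}
\end{lemma}

Part (a) gives
\begin{equation}\label{eq:Y}
\E e^{-3Y_t}\le Ce^{-2t}d_t,\qquad
\PP(Y_T<y)\ge cye^{-2T}\quad(0<y\le T).
\end{equation}
It also gives $\pi_T(h-1)\le C\pi_T(h)$ for $h\le b_T-1$. Let $f$ be
non-decreasing with $0\le f\le Ke^{2T}$, and let $\beta\ge0$. Write
$\E f(R_T+\beta)=\int\pi_T(h-\beta)\,\dd f(h)$, where here and below $\dd f$
includes an atom $f(-\infty)$ at $-\infty$. Splitting the integral at $b_T-1$
we get
\begin{equation}\label{eq:shift}
\E f(R_T+\beta)\le e^{C(1+\beta)}\big(K+\E f(R_T)\big).
\end{equation}
Using (b) for $s\le T-1$ and the bound on $f$ for $s>T-1$, we deduce
\begin{equation}\label{eq:second}
\E\big[\E[f(R_T+\beta)|\F_s]^2\big]\le
e^{C(1+\beta)}\big(K+\E f(R_T)\big)^2e^{2s}d_s,\qquad1\le s\le T .
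\end{equation}

\begin{lemma}\label{lem:theta}
For $1\le s\le t\le T$,
\[
\E|\nabla(\Theta_t-\Theta_s)|^2\le CD(s,t),\qquad
\E(\Theta_t-\Theta_s)^2\le Ce^{-2s}d_s .
\]
Hence $\|\Theta_T\|_m\le C$, and $\Theta^0_n$ converges in $L^2(\Omega;H)$ to
$\Theta:=\sup_n\Theta^0_n$. If $t\to\infty$ and $T-t\to\infty$ as $\e\to0$,
then $\Theta_t\to\Theta$ in $L^2(\Omega;H)$.
\end{lemma}

\begin{proof}
For $n'=(n+1)\wedge T$ we have $\Theta_{n'}-\Theta_n=(\zeta_n-Y_n)_+$, where
\[
\zeta_n=\max_{n\le r\le n'}(B_r-B_n-b_r+b_n)
\]
is independent of $Y_n$ and has Gaussian tails. By \eqref{eq:Y},
\[
\PP(\Theta_{n'}>\Theta_n)+\E(\Theta_{n'}-\Theta_n)^2\le C\,\E e^{-3Y_n}
\le Ce^{-2n}d_n .
\]
Minkowski's inequality gives the second bound. The function $\Theta_t$ is
locally Lipschitz, and $\nabla\Theta_t(x)=\nabla B_{\tau_t(x)}(x)$ almost
everywhere. Here $\tau_t(x)$ is the almost surely unique time at which the
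maximum is attained, and it depends only on $B_\cdot(x)$. By (B3),
\[
\E|\nabla(\Theta_t-\Theta_s)|^2\le C\,\E[e^{2\tau_t}\one_{\tau_t>s}]
\le C\sum_{n\in s+\mathbb N_0,\ n<t}d_n\le CD(s,t).
\]
Finally, (B4) and the uniqueness of $\tau_n$ give $\Theta_n\to\Theta_n^0$ in
$L^2(\Omega;H)$ for fixed $n$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:mart}
\begin{enumerate}
\item[(a)] If $\E[Z(x)Z(x')]=0$ for $|x-x'|>Ce^{-n}$, then
$\E\|Z\|_*^2\le Ce^{-2n}\sup_x\E Z(x)^2$.
\item[(b)] Let $1\le s\le t$, and let $Z(x)$ be a function of
$\F_s$-measurable variables and of $(B_r(x))_{r\le t}$. Put $Z_r=\E[Z|\F_r]$.
Then
\[
\E\|Z-Z_s\|_*^2\le C\sum_{n\in s+\mathbb N_0,\ n<t}e^{-2n}
\sup_x\E Z_{(n+1)\wedge t}(x)^2 .
\]
\end{enumerate}
For stationary fields the same bounds hold, uniformly in $M$, with
$\E\|Z\|_*^2$ replaced by $\|G_MZ\|_M^2=\E[ZG_MZ]$.
\end{lemma}

\begin{proof}
We have $\|Z\|_*^2\le C\langle\omega^{1/2}Z,G(\omega^{1/2}Z)\rangle$ and
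$0\le G_M(x)\le C|x|^{-2}$. Integrating over $|x-x'|\le Ce^{-n}$ proves (a).
The martingale increments in (b) are orthogonal, and each satisfies the
hypothesis of (a) by (B2).
\end{proof}

Together with \eqref{eq:second}, this gives
\begin{equation}\label{eq:Hminus}
\|Gf(R_T)\|_m\le C\big(1+\E f(R_T)\big)\qquad
\text{for non-decreasing }f\text{ with }0\le f\le e^{2T}.
\end{equation}

\subsection{The measures $N^\gamma$}\label{sec:N}

Here $\e=0$. The function $\EE_\gamma$ solves
$(\partial_s+\frac12\partial_a^2)\EE_\gamma=0$, and $\partial_a\EE_\gamma=0$ on
$a=2s$. So $\EE_\gamma(s,R_s(x))$ is a positive martingale with mean one. The
measures $\EE_\gamma(s,R_s)\dd x$ therefore converge almost surely to a measure
$\tN^\gamma$, which can be chosen jointly measurable in $\gamma$. Let $\psi$ be
continuous and $\F_n$-measurable, with $|\psi|\le1$. By
Lemmas~\ref{lem:one}(b) and \ref{lem:mart}, uniformly in $\gamma\in[0,2]$,
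\begin{equation}\label{eq:N}
\E\big\|\psi\big(\tN^\gamma-\EE_\gamma(n,R_n)\big)\big\|_*^2\le Cn^{-1/2},
\qquad \E\|\tN^\gamma\|_*^2\le C,\qquad \E\tN^\gamma=\dd x .
\end{equation}
The function $\Theta$ is quasi-continuous and finite off a polar set, being the
increasing limit in $H$ of continuous functions. We define
\[
N^\gamma=e^{\gamma\Theta}\tN^\gamma,\qquad 0\le\gamma\le2 .
\]

For $\gamma<2$ this agrees with Section~\ref{sec:setting}. Indeed $\eta^\gamma$
is the limit of $e^{\gamma B_s-\gamma^2s/2}$, since subcritical chaos does not
depend on the approximation \cite{Sha,Ber}. If $\E^\gamma$ denotes the law
under which $B$ has drift $\gamma$, then for $n\le s$
\[
\E\big|\EE_\gamma(s,R_s)-q_\gamma e^{-\gamma\Theta_n}
e^{\gamma B_s-\gamma^2s/2}\big|\le
q_\gamma\E^\gamma\big[e^{-\gamma\Theta_n}-e^{-\gamma\Theta_s}
+e^{-(4-2\gamma)Y_s}\big].
\]
This tends to $0$ as $s\to\infty$ and then $n\to\infty$. Thus
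$\tN^\gamma=q_\gamma e^{-\gamma\Theta}\eta^\gamma$. The same change of measure
shows that $\Theta<\infty$ $\eta^\gamma$-almost everywhere.

\section{Analysis of the elliptic SPDE}\label{sec:spde}

The goal of this section is the following result. We keep $\e=0$.

\begin{theorem}\label{th:limit}
For $\nu\in\mathcal M$ and continuous $g:\R^4\to[0,1]$, equation
\eqref{eq:limit} has almost surely a unique solution $u_{\nu,g}$. It satisfies
$u_{\nu,g}\le0$ and $\E\|u_{\nu,g}\|^2\le C(1+|\nu|)^2$, and it is
non-increasing in $\nu$. If $\nu_i\to\nu$ and $g_i\to g$ pointwise, then
$u_{\nu_i,g_i}\to u_{\nu,g}$ in $\LL$. If $|\nu_i|\to\infty$, then
$\int\omega u_{\nu_i}\to-\infty$ in probability.
\end{theorem}

\begin{lemma}\label{lem:stab}
Let $u,u'\in H$, and let $\mu,\mu'$ be positive measures with finite
$\|\cdot\|_*$. Suppose that $Lu+\mu=Q$, $Lu'+\mu'=0$ and
$(u-u')(\mu-\mu')\ge0$. Then
\[
\int\omega|u-u'|\le C\big(\|Q\|_\flat^{1/2}+\|Q\|_\flat^2\big).
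\]
\end{lemma}

\begin{proof}
Put $d=u-u'$, $\psi=\tanh d$ and
$I=\int\omega(\tanh'(d)|\nabla d|^2+m^2d\psi)$, so that $\|\psi\|^2\le I$.
Since $0\le\log\cosh d\le d\psi$,
\[
\tfrac12I\le I-\int\log\cosh(d)\,\Delta\omega=\langle Ld,\omega\psi\rangle
\le\langle Q,\omega\psi\rangle\le\|Q\|_\flat\max(1,\sqrt I).
\]
We conclude with $\int\omega|d|\le C(\sqrt I+I)$.
\end{proof}

Call a random function $v$ \emph{admissible} if, for some deterministic $n_0$
and $\beta$, it is $\F^0_{n_0}$-measurable, of class $C^1$, and
$|v|+|\nabla v|\le\beta$. The defect of $v-\Theta$ in \eqref{eq:limit} is
\[
Q_{\nu,g}(v)=L(v-\Theta)+g\int e^{\gamma v}\tN^\gamma\,\nu(\dd\gamma).
\]
We write $\sigma=\int\tN^\gamma\nu(\dd\gamma)$, and $\tN$ for the measure
$\tN^\gamma(\dd x)\nu(\dd\gamma)$.

\begin{lemma}\label{lem:dense}
If \eqref{eq:limit} has a solution $u\in L^2(\Omega;H)$, there are admissible
$v_i$ with $\|Q_{\nu,g}(v_i)\|_\flat\to0$ in probability.
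\end{lemma}

\begin{proof}
Let $v=u+\Theta$, so that $Q_{\nu,g}(v)=0$, and let $v^\beta$ be its truncation
at $\pm\beta$. Then $v^\beta\to v$ in $H$, and
$e^{\gamma v^\beta}\to e^{\gamma v}$ in $L^1(\omega g\tN)$ by dominated
convergence. So $\|Q_{\nu,g}(v^\beta)\|_\flat\to0$. Spatial mollifications of
$\E[v^\beta|\F_n]$ are admissible and bounded by $\beta$, and they approximate
$v^\beta$ in $L^2(\Omega;H)$. For functions bounded by $\beta$ we have
$\|Q_{\nu,g}(v')-Q_{\nu,g}(v'')\|_\flat\le
(2+2e^{2\beta}\|\sigma\|_*)\|v'-v''\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
\emph{Uniqueness and existence.} Uniqueness is Lemma~\ref{lem:stab} with $Q=0$.
The same proof with $\psi=\tanh d_+$ gives monotonicity in $\nu$. For $\beta>0$
consider
\[
Lu+\mu^\beta=0,\qquad
\mu^\beta=g\int e^{\gamma((u+\Theta)\wedge\beta)}\tN^\gamma\nu(\dd\gamma).
\]
After multiplication by $\omega$, the left side is a bounded, demicontinuous,
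strongly monotone operator from $H$ to its dual. The Browder--Minty theorem
gives a unique solution $u^\beta$, which is measurable and non-positive. Test
the equation with $\omega v$, where $v=u^\beta+\Theta$. Since
$\mu^\beta\le\sigma$ on $\{v<0\}$, we obtain
\[
\|u^\beta\|^2+\int\omega v_+\,\dd\mu^\beta\le C(\|\Theta\|+\|\sigma\|_*)^2 .
\]
Along a subsequence $u^\beta$ converges weakly in $H$, hence in
$L^1(\omega\sigma)$. The densities $ge^{\gamma(v\wedge\beta)}$ exceed $e^{2A}$
only where $v>A$, so the last bound makes them uniformly integrable for
$\omega\tN$. The limit therefore solves \eqref{eq:limit}. The moment bound
follows from Lemma~\ref{lem:theta} and \eqref{eq:N}.

\emph{Continuity.} Let $v$ be admissible. By \eqref{eq:N} we may replace
$\tN^\gamma$ in $Q_{\nu_i,g_i}(v)$ by $\EE_\gamma(n,R_n)$, with an error that is
small uniformly in $i$. As $\EE_\gamma$ is continuous in $\gamma$, this gives
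$\E\|Q_{\nu_i,g_i}(v)-Q_{\nu,g}(v)\|_\flat\to0$. Now choose $v$ by
Lemma~\ref{lem:dense}, and compare both $u_{\nu_i,g_i}$ and $u_{\nu,g}$ with
$v-\Theta$ by Lemma~\ref{lem:stab}. This proves convergence in probability, and
the moment bound turns it into convergence in $\LL$.

\emph{Large mass.} We may assume $\nu_i/|\nu_i|\to\nu$. For fixed $\lambda$ and
large $i$ we have $u_{\nu_i}\le u_{\lambda\nu_i/|\nu_i|}\to u_{\lambda\nu}$. So
it suffices to show that $\int\omega u_{\lambda\nu}\to-\infty$ almost surely as
$\lambda\to\infty$. By ergodicity under translations, $\sigma\ne0$ almost
surely. Suppose that $\int\omega|u_{\lambda\nu}|$ stays bounded. Then the
$L$-superharmonic functions $-u_{\lambda\nu}$ increase to an $L$-superharmonic
function $U$, which is finite off a polar set. Testing the equation with
$\omega$ gives
\[
C\int\omega|u_{\lambda\nu}|\ge\lambda\int\omega e^{-2U}\dd\sigma\to\infty,
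\]
a contradiction.
\end{proof}

\section{Removal of the regularization}\label{sec:conv}

In this section we prove Theorems~\ref{th:exp} and \ref{th:class}. We often
write $F$ for $F_\e$. Note that $-u_\e$ is the function $w$ of
Lemma~\ref{lem:pde} with $M=m$ and $W=X_\e$.

\subsection{A priori estimates}

Let $u^K_\e$ be the solution of \eqref{eq:reg} with $F$ replaced by
$F^K=F\wedge Ke^{2T}$, where $K\ge1$.

\begin{lemma}\label{lem:cap}
If $S_\e\le S$ for all $\e$, then $\|u_\e\|_m+\|u_\e^K\|_m\le C_S$, and for
large $K$
\[
\limsup_{\e\to0}\|u_\e-u^K_\e\|_m^2\le C_SK^{-1/2}.
\]
\end{lemma}

\begin{proof}
By the lower bound in \eqref{eq:Y} there is $y_0=y_0(S)$ such that
$F(b_T-y_0)<e^{2T}$. Hence $F(R_T-y_0)\le F(R_T)\wedge e^{2T}$. The first claim
follows from \eqref{eq:energy} with $\vartheta=\Theta_T+y_0$,
Lemma~\ref{lem:theta} and \eqref{eq:Hminus}.

For the second we may assume that $F(a)=Ke^{2T}$ for some $a$, necessarily
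larger than $b_T-y_0>0$. Put $\phi^K=X_\e+u^K_\e$, $\psi=(\phi^K-a)_+$,
$\mu=F(\phi_\e)$ and $\mu^K=F(\phi^K-\psi)=-Lu_\e^K$. Since $F$ is monotone,
\[
\|u_\e-u^K_\e\|_m^2=-\E[(\mu-\mu^K)(u_\e-u_\e^K)]\le\E[(\mu-\mu^K)\psi]
\le\|u_\e-u^K_\e\|_m\|\psi\|_m .
\]
Testing $L\phi^K\le LX_\e$ with $\psi$ gives
\[
\|\psi\|_m^2\le\E\big[(|\nabla X_\e|^2+m^2X_\e^2)\one_{\psi>0}\big].
\]
On $\{\psi>0\}$ we have $\mu^K=Ke^{2T}$ and $X_\e>b_T-y_0$. The latter implies
$\Theta_T\ge Y_T-y_0$, and it shows that the term with $X_\e^2$ tends to $0$.
By (B3), $\Gamma=e^{-2T}|\nabla X_\e|^2$ has exponential tails and is
independent of $B_\cdot(x)$. We split according to whether
$\Gamma\le\sqrt K(1+\Theta_T)$ or not. For large $K$ this yields
\[
\E[|\nabla X_\e|^2\one_{\psi>0}]\le K^{-1/2}\E[\mu^K(1+\Theta_T)]
+C_Se^{-c\sqrt K}e^{2T}\E e^{-3Y_T}.
\]
The first expectation is at most $\|u^K_\e\|_m\|1+\Theta_T\|_m\le C_S$, and
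$e^{2T}\E e^{-3Y_T}\le C$ by \eqref{eq:Y}.
\end{proof}

\begin{lemma}\label{lem:lower}
$S_\e\le\exp\big(C(1+\E|u_\e(0)|)\big)$.
\end{lemma}

\begin{proof}
Let $U=-u_\e$, $\mu=LU$ and $I=1+\E\mu=1+m^2\E U$. For $A>0$ the identity in
\eqref{eq:energy} gives $\|U\wedge A\|_m^2\le AI$. The field
$Z=F(R_T-A)\wedge e^{2T}$ satisfies $Z\le\mu$ on $\{U\le A\}$. By
\eqref{eq:Hminus},
\[
\E Z\le I+A^{-1}\E[Z(U\wedge A)]\le I+C(1+\E Z)\sqrt{I/A}.
\]
The choice $A=4C^2I$ gives $\E Z\le2I+1$. Now apply \eqref{eq:shift} with
$\beta=A$.
\end{proof}

\subsection{The corrector}

Throughout this subsection we assume that, for some fixed $K$,
\begin{equation}\label{eq:hyp}
F\le Ke^{2T},\qquad\E F(R_T)\le K .
\end{equation}
Constants may depend on $K$. For large $k\le T/2$ we put
\[
t=T-k,\qquad J=(\log k)^{1/5},\qquad M=Je^t,\qquad W=B_T-B_t .
\]
For $h\in\R$, the corrector $w_h$ and the effective non-linearity $f$ are
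defined by
\begin{equation}\label{eq:cell}
(M^2-\Delta)w_h=\mu_h:=F(h+W-w_h),\qquad f(h)=\E\mu_h=M^2\E w_h .
\end{equation}
The family $(w_h)$ is independent of $\F_t$. By comparison,
$0\le w_{h'}-w_h\le h'-h$ for $h<h'$. Hence $\mu_h$ and $f(h)$ are
non-decreasing in $h$. We define $\nu_\e\in\mathcal M$ by
\[
\nu_\e([0,\gamma])=\E f(R_t\wedge\gamma t),\qquad0\le\gamma\le2 .
\]
Equivalently, $\nu_\e$ is the image of $\pi_t(h)\dd f(h)$ under
$h\mapsto h_+/t$.

\begin{proposition}\label{prop:main}
Assume \eqref{eq:hyp}. Then $|\nu_\e|\le C$. If $k=k_\e\to\infty$ and
$\nu_\e\to\nu$ along a sequence $\e\to0$, then $u_\e\to u_\nu$ in $\LL$ along
that sequence. In this case, for $h_0\in\R$, the solutions with non-linearity
$F(\cdot+h_0)$ converge to $u_{\nu'}$, where
$\nu'=e^{\gamma h_0}\nu(\dd\gamma)$.
\end{proposition}

\begin{lemma}\label{lem:cell}
For $\beta\ge0$ and $A\ge1$, with $w=w_{R_t(0)+\beta}(0)$,
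\begin{align}
\E\big(f(R_t+\beta)-\E[F(R_T+\beta+A)|\F_t]\big)_+&\le C_\beta/A,\label{eq:c1}\\
M^2\,\E[w\min(1,w)]&\le C_\beta(\log k)^{-1/2}.\label{eq:c2}
\end{align}
In particular $\E f(R_t+\beta)\le C_\beta$.
\end{lemma}

\begin{proof}
Let $a=R_t(0)$, regarded as a random constant independent of the increments
after time $t$. Consider the stationary fields
\[
\vartheta=\max_{t\le s\le T}(a+B_s-B_t-b_s)_+,\qquad R'=a+W-\vartheta .
\]
At every point, this reflection has the same law as that of $R$ after time $t$.
The proof of Lemma~\ref{lem:theta} uses only this law and (B3), so
$\|\vartheta\|_M^2\le C(1+J^2d_t)\le C$.

Let $Z=F(R'+\beta')$ with $\beta'\ge0$, and $Z_n=\E[Z|\F_n]$ for $n\ge t$. By
\eqref{eq:second}, $\E Z_n^2\le e^{C(1+\beta')}e^{2n}d_n$. The field $Z_t$ is
constant in space, and the increment of $Z_n$ after time $n$ has range
$Ce^{-n}$. Lemma~\ref{lem:mart} gives $\|G_MZ\|_M\le C_{\beta'}$. The integral
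of $M^2G_M*G_M$ over a ball of radius $r$ is at most $CM^{-2}\min(1,(Mr)^3)$.
So the same decomposition also gives
\begin{equation}\label{eq:small}
M^2\E(G_MZ)^2\le e^{C(1+\beta')}\sum_{n\in t+\mathbb N_0,\ n\le T}
\min(M^{-2}e^{2n},Me^{-n})\,d_n\le e^{C(1+\beta')}k^{-3/2}.
\end{equation}

Now let $w=w_{a+\beta}$ and $\mu=\mu_{a+\beta}$. By \eqref{eq:energy} we have
$\|w\|_M\le C_\beta$, and then $\E[\mu\vartheta]\le C_\beta$. Thus
\[
\mu\le\mu\one_{\vartheta>A}+F(R'+\beta+A),\qquad
\E[\mu\one_{\vartheta>A}]\le C_\beta/A .
\]
Conditioning on $a$ gives \eqref{eq:c1}. Applying $G_M$ gives $w\le w'+w''$,
where $M^2\E w'\le C_\beta/A$ and $w''$ is estimated by \eqref{eq:small} with
$\beta'=\beta+A$. Since $w\min(1,w)\le2w'+4(w'')^2$, the choice
$A=\sqrt{\log k}$ proves \eqref{eq:c2}. The last claim is \eqref{eq:c1} with
$A=1$, combined with \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
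The bound on $|\nu_\e|=\E f(R_t)$ is in Lemma~\ref{lem:cell}. Changing $F$ by
at most $\e$ in the supremum norm changes $u_\e$ and $f$ by $O(\e)$. So we may
assume that $F$ is smooth with bounded derivatives. Then $w_h(x)$ is smooth in
$(h,x)$, and we denote $\partial_h$ by a dot.

Fix an admissible $v$ with bound $\beta-1$. Let $j\in[0,J^{-1/2}]$ be a constant
to be chosen, and put
\[
\bar h=R_t+v+j,\qquad\hat w(x)=w_{\bar h(x)}(x),\qquad
\tilde u=v+j-\Theta_t-\hat w .
\]
Then $\bar h\le R_t+\beta$ and $X_\e+\tilde u=\bar h+W-\hat w$. The chain rule
and \eqref{eq:cell} give
\begin{equation}\label{eq:res}
L\tilde u+F(X_\e+\tilde u)=L(v+j-\Theta_t)+(M^2-m^2)\hat w
+(\nabla\dot w)_{\bar h}\cdot\nabla\bar h
+\operatorname{div}(\dot w_{\bar h}\nabla\bar h).
\end{equation}
We show that the right side converges to $Q_{\nu,1}(v)$ in the norm
$\E\|\cdot\|_\flat$. The first term converges to $L(v-\Theta)$ by
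Lemma~\ref{lem:theta}. Also $\E\hat w\le CM^{-2}\to0$.

\emph{Step 1: the last two terms vanish.} We have $0\le\dot w_h\le1$,
$\dot w_h=G_M\dot\mu_h$ and $\dot\mu_h\ge0$. Therefore
\[
\E\dot w_h^2\le M^{-2}f'(h),\qquad\E|\nabla\dot w_h|\le CM^{-1}f'(h).
\]
We use these bounds conditionally on $\F_t$. The average of $f'(\bar h)$ over
$j\in[0,J^{-1/2}]$ is at most $J^{1/2}f(R_t+\beta)$. Moreover
$|\nabla\bar h|\le|\nabla R_t|+\beta$, and
$\E[|\nabla R_t(x)|^2\mid B_\cdot(x)]\le Ce^{2t}$ by (B3). So there is a
deterministic $j$ for which
\[
\E\int\omega\Big(|(\nabla\dot w)_{\bar h}\cdot\nabla\bar h|
+|\dot w_{\bar h}\nabla\bar h|^2\Big)\le CJ^{-1/2}\,\E f(R_t+\beta)\to0 .
\]

\emph{Step 2: $M^2\hat w$ can be replaced by
$f(\bar h)=\E[M^2\hat w|\F_t]$.} Let $U_x$ be the ball with center $x$ and
radius $e^{-t}$. Let $w_h^x$ be the value at $x$ of the solution of
$(M^2-\Delta)w=\one_{U_x}F(h+W-w)$. For this equation $w_h$ is a supersolution
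and $G_M(\one_{U_x}\mu_h)$ is a subsolution. Hence
\[
0\le w_h(x)-w_h^x\le G_M(\one_{U_x^c}\mu_h)(x),\qquad
M^2\E[w_h(x)-w^x_h]\le Ce^{-J/2}f(h).
\]
Put $\zeta(x)=M^2\min(1,w^x_{\bar h(x)})$. By Lemma~\ref{lem:cell},
\[
\E|M^2\hat w-\zeta|\le Ce^{-J/2}+C(\log k)^{-1/2},\qquad
\E\zeta^2\le CM^2(\log k)^{-1/2}.
\]
Given $\F_t$, the field $\zeta$ has range of dependence $Ce^{-t}$. So
Lemma~\ref{lem:mart}(a) gives
\[
\E\|\zeta-\E[\zeta|\F_t]\|_*^2\le CJ^2(\log k)^{-1/2}\to0 .
\]
It follows that $\E\|M^2\hat w-f(\bar h)\|_\flat\to0$.

\emph{Step 3: averaging over the intermediate scales.} Let
\[
Z=\min\big(f(\bar h),\E[F(R_T+\beta+A)|\F_t]\big).
\]
By \eqref{eq:c1}, $\E|f(\bar h)-Z|\le C/A$. For $n\ge n_0$,
Lemma~\ref{lem:mart}(b) and \eqref{eq:second} give
$\E\|Z-\E[Z|\F_n]\|_*^2\le C_AD(n,t)$. Since $T-t\to\infty$ and $A$ is
arbitrary,
\begin{equation}\label{eq:avg}
\lim_{n\to\infty}\limsup_{\e\to0}
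\E\big\|f(\bar h)-\E[f(\bar h)|\F_n]\big\|_\flat=0 .
\end{equation}

\emph{Step 4: the conditional expectation.} We have
\[
\E[f(\bar h)|\F_n]=\int\pi_{n,t}(R_n,h-v-j)\,\dd f(h).
\]
Fix $y>0$. The levels $h>b_t-y$ contribute to the mean of this integral, and
also to $|\nu_\e|$, at most
\[
\E[f(R_t+\beta)\one_{Y_t<y+\beta}]\le C/A+C_{A,y}\,d_t .
\]
Here we used \eqref{eq:c1}, Cauchy--Schwarz, \eqref{eq:second} and
Lemma~\ref{lem:one}(a). Since $d_t\to0$, these contributions tend to $0$. They
still do so for some $y=y_\e\to\infty$.

On the remaining levels Lemma~\ref{lem:one}(d) holds uniformly in $h$, with
$\gamma=h_+/t$, by compactness of $[0,2]$. Applied with $a=b_n$, it also shows
that $\pi_{n,t}(R_n,h-v-j)/\pi_t(h)\le C_{n,\beta}$. By (B4), $\nu_\e\to\nu$
and bounded convergence,
\[
\E[f(\bar h)|\F_n]\to\int e^{\gamma v}\EE_\gamma(n,R_n^0)\,\nu(\dd\gamma)
\qquad\text{in }\LL .
\]
Together with \eqref{eq:avg} and \eqref{eq:N}, this shows that
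$f(\bar h)\to\int e^{\gamma v}\tN^\gamma\nu(\dd\gamma)$ in
$\E\|\cdot\|_\flat$.

\emph{Conclusion.} The right side of \eqref{eq:res} converges to
$Q_{\nu,1}(v)$, and $\tilde u\to v-\Theta$ in $\LL$. Apply
Lemma~\ref{lem:stab} to the pairs $(\tilde u,u_\e)$ and $(v-\Theta,u_\nu)$,
with $v$ chosen by Lemma~\ref{lem:dense}. We get
$\int\omega|u_\e-u_\nu|\to0$ in probability, and in $\LL$ by
Lemma~\ref{lem:cap}.

Finally, $F(\cdot+h_0)$ satisfies \eqref{eq:hyp} with a larger $K$, by
\eqref{eq:shift}. Its effective non-linearity is $f(\cdot+h_0)$. Step 4 with
$n=0$ and $v=h_0$ shows that the corresponding measures converge to $\nu'$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{th:class}(i) and (ii)]
Suppose that $S_\e$ is bounded. For each integer $K$ the function $F^K$
satisfies \eqref{eq:hyp} with some constant. By Proposition~\ref{prop:main},
along a diagonal subsequence $u^K_\e\to u_{\nu^K}$ for all $K$. By
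Lemma~\ref{lem:cap} the $u_{\nu^K}$ are bounded in $\LL$. So the masses
$|\nu^K|$ are bounded, by the last claim of Theorem~\ref{th:limit}. If $\nu$ is
a limit point of $(\nu^K)$, then Lemma~\ref{lem:cap} and continuity in $\nu$
give $u_\e\to u_\nu$.

Suppose that $S_\e\to\infty$. For an integer $\ell$, the non-linearity
$\ell S_\e^{-1}(F\wedge e^{2T})$ is eventually smaller than $F$ and has size
$\ell$. Its solution is larger than $u_\e$ and, along a diagonal subsequence,
converges to some $u_{\nu^\ell}$. Lemma~\ref{lem:lower} gives
$\|u_{\nu^\ell}\|_{\LL}\ge c\log\ell-1$, so $|\nu^\ell|\to\infty$. By
Theorem~\ref{th:limit}, $\int\omega u_\e\to-\infty$ in probability along this
subsequence. The argument applies within any subsequence, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
\emph{The case $\gamma\le2$.} Put $\bar f(h)=\E F(h+W(0))$. This equals
$\lambda e^{\gamma h-\gamma^2t/2}$, multiplied by $\sqrt T$ if $\gamma=2$. In
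the measure $\pi_t\,\dd\bar f$ the levels $h<\gamma t/2$ have exponentially
small mass. On the other levels Lemma~\ref{lem:one}(a) bounds its density by a
constant times
\begin{equation}\label{eq:dens}
\frac{2\lambda}{4-\gamma}\,\frac{(b_t-h)_+}t\,p_t(h-\gamma t)
\qquad(\text{times }\sqrt T\text{ if }\gamma=2).
\end{equation}
The integral of \eqref{eq:dens} tends to $\lambda/q_\gamma$ if $\gamma<2$, and
to $\lambda/\sqrt{2\pi}$ if $\gamma=2$, whenever $t/T\to1$. Taking $t=T$ shows
that $S_\e$ is bounded. If $k\to\infty$ and $k=o(T)$, Lemma~\ref{lem:one}(c)
says that the density is asymptotic to \eqref{eq:dens}. By dominated
convergence in the variable $(h-\gamma t)/\sqrt t$, the image of
$\pi_t\,\dd\bar f$ under $h\mapsto h_+/t$ converges to the stated $\nu$.

Now fix $K$ and $k$, and let $f$ be the effective non-linearity of $F^K$. Since
$e^{-2T}F(b_T)\to0$, we have
\[
\E w_h\le M^{-2}\bar f(h)\to0\qquad\text{uniformly in }h\le b_T .
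\]
For the same reason, the truncation at $Ke^{2T}$ is inactive with probability
tending to one. As $W(0)$ has the fixed variance $k$, dominated convergence
gives $f/\bar f\to1$ uniformly on $(-\infty,b_T]$. This persists if
$k_\e\to\infty$ slowly enough, and then $\nu_\e\to\nu$ by the definition of
$\nu_\e$. Proposition~\ref{prop:main} gives $u^K_\e\to u_\nu$ for every $K$,
and Lemma~\ref{lem:cap} gives $u_\e\to u_\nu$.

\emph{The case $\gamma>2$.} Take first $\lambda=1$, so that
$F(h)=e^{2T}e^{\gamma(h-b_T)}$. By Lemma~\ref{lem:one}(a),
$S_\e\le e^{2T}\E e^{-\gamma Y_T}\le C$. Fix $K$ and $k$, and write the
effective non-linearity of $F^K$ as $f(h)=e^{2T}\Phi_\e(h-b_T)$. Then
$\Phi_\e(h)\le e^{\gamma h+\gamma^2k/2}$. After rescaling space by $e^{-T}$,
the equation defining $\Phi_\e(h)$ is
\[
(J^2e^{-2k}-\Delta)w=e^{\gamma(h+W-w)}\wedge K .
\]
The numbers $\e e^T$ and $r_\e(T-k)/\e$ converge. So, by the formula for
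$\mathcal C_r$, the rescaled field $W$ converges in law for the locally uniform
topology. The bounded solution $w$ depends continuously on $W$ in this
topology, by elliptic compactness and uniqueness. Hence $\Phi_\e$ converges
pointwise as $\e\to0$.

The difference $b_t-b_T=-2k+\frac34\log(k+1)$ does not depend on $\e$. By
Lemma~\ref{lem:one}(a) and (c), $e^{2T}\pi_t(b_t-y)\le C_kye^{2y}$ and, locally
uniformly in $y$,
\[
e^{2T}\pi_t(b_t-y)=(\theta+o(1))\frac{e^{2k}}{2\sqrt{2\pi}\,(k+1)^{3/2}}\,
ye^{2y},\qquad1\le\theta\le1+Ck^{-1/2}.
\]
We integrate this against $\dd\Phi_\e$, whose tail is controlled because
$\gamma>2$. We find a number $\lambda_{K,k}$ such that all limit points of
$|\nu_\e|$ lie in $[\lambda_{K,k},(1+Ck^{-1/2})\lambda_{K,k}]$. Moreover, for
$\delta'>0$,
\[
\nu_\e([0,2-\delta'])\le\E f(B_t\wedge(2-\delta')t)
\le C_kT^{3\gamma/4}e^{-(\gamma-2)\delta'T}\to0 .
\]
By Proposition~\ref{prop:main}, $\lambda_{K,k}$ is bounded in $k$. Let
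$\lambda_K$ be its limit along a subsequence, and let $k_\e\to\infty$ slowly
within this subsequence. Then $\nu_\e\to\lambda_K\delta_2$ for the whole family
$\e\to0$, and so $u^K_\e\to u_{\lambda_K\delta_2}$. As in the previous proof,
$(\lambda_K)$ has a finite limit point $\lambda_*$, and
$u_\e\to u_{\lambda_*\delta_2}$.

A general $\lambda$ corresponds to the shift $h_0=\gamma^{-1}\log\lambda$, which
multiplies each $\lambda_K$ by $e^{2h_0}=\lambda^{2/\gamma}$. By \eqref{eq:Y},
$\liminf_\e S_\e\to\infty$ as $\lambda\to\infty$. So Lemma~\ref{lem:lower}
shows that the limit is non-zero for large $\lambda$. Therefore $\lambda_*>0$.

The claims about $\lambda_\e\to0$ and $\lambda_\e\to\infty$ follow by
comparison with constant $\lambda$, and from Theorem~\ref{th:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}(iii)]
The argument for $\gamma<2$ applies without change to finite positive
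combinations of Wick exponentials. This gives every $\nu$ with finite support
in $(0,2)$. Such measures are dense in $\mathcal M$, so continuity in $\nu$ and
a diagonal argument finish the proof.
\end{proof}

\section{Dimensional reduction}\label{sec:red}

Write $x=(x_\perp,z)\in\R^2\times\R^2$, and let $g=g(z)$ be smooth and
compactly supported, with values in $[0,1]$. The trace $\varphi=X(0,\cdot)$ is
the planar free field with covariance $2\pi(m^2-\Delta_z)^{-1}$. We denote its
law by $\mathsf P_0$. For $0<\gamma<2$ put
\[
\mathsf N^\gamma=q_\gamma\,{:}e^{\gamma\varphi}{:},\qquad
I_\gamma=\frac1\gamma\Big(\mathsf N^\gamma(g)-\int g\Big).
\]
Lemma~\ref{lem:plane} defines $I_0$ and $I_2$ by continuity. The limit
$\mathsf N^2(g)$ is twice the critical chaos \cite{Pow}, although we do not use
this identification. The H{\o}egh-Krohn measure with cut-off $g$ is
\[
\dd\kappa_{\nu,g}=Z^{-1}e^{-\mathcal V_\nu/2\pi}\,\dd\mathsf P_0,\qquad
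\mathcal V_\nu=\int_{[0,2]}I_\gamma\,\nu(\dd\gamma).
\]
A solution of \eqref{eq:limit} equals $-G\mu$, where $\mu=-Lu$. This potential
is defined at every point, and we use it to define $u(0,\cdot)$.

\begin{theorem}\label{th:red}
For every $\nu\in\mathcal M$ the field $(X+u_{\nu,g})(0,\cdot)$ has law
$\kappa_{\nu,g}$. As $g\to1$ pointwise, $\kappa_{\nu,g}$ converges weakly to a
Euclidean invariant probability measure $\kappa_\nu$, which is the law of
$(X+u_\nu)(0,\cdot)$.
\end{theorem}

\begin{lemma}\label{lem:plane}
There are increasing events $\Omega_n$, with $\PP(\Omega_n)\to1$, such that
$\gamma\mapsto\one_{\Omega_n}I_\gamma$ extends to a continuous map
$[0,2]\to L^2(\PP)$. The map $\nu\mapsto e^{-\mathcal V_\nu/2\pi}$ is continuous
from $\mathcal M$ to $L^1(\PP)$.
\end{lemma}

\begin{proof}
On $[0,1]$ the Wiener chaos expansion shows that $I_\gamma$ is continuous in
$L^2$. For $\gamma\in[1,2]$ we restrict the fields with $\e=0$ to the plane.
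With $\zeta_n$ as in Lemma~\ref{lem:theta}, let $\Xi_n=(\zeta_n-Y_n+1)_+$. Then
$\Xi_n\ge1$ wherever $\Theta_{n+1}>\Theta_n$. Morrey's inequality on squares of
side $e^{-n}$, (B3) and \eqref{eq:Y} give
\[
\E\sup_{\operatorname{supp}g}\Xi_n^4\le
Ce^{2n}\,\E\big[\Xi_n^4+e^{-4n}|\nabla\Xi_n|^4\big]
\le Ce^{2n}\E e^{-3Y_n}\le Cn^{-3/2}.
\]
By Borel--Cantelli, the events
$\Omega_n=\{\Theta=\Theta_n\le n\text{ on }\operatorname{supp}g\}$ have
probability tending to one.

A disc of radius $e^{-j}$ has area of order $e^{-2j}$. So the proof of
\eqref{eq:N} shows that
\[
\int g\,e^{\gamma(\Theta_n\wedge n)}\,\EE_\gamma(s,R_s(0,z))\,\dd z
\]
converges in $L^2$ as $s\to\infty$, uniformly in $\gamma\in[1,2]$. The limit is
therefore continuous in $\gamma$. For $\gamma<2$ it equals $\mathsf N^\gamma(g)$
on $\Omega_n$, by the argument of Section~\ref{sec:N}. This proves the first
claim, and it shows that $\mathcal V_\nu$ is continuous in probability.

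It remains to check uniform integrability. The part of $\mathcal V_\nu$ coming
from $(1,2]$ is at least $-|\nu|\int g$. The part coming from $[0,1]$ has
bounded mean and variance, and it is an $L^2$ limit of convex functions of
finitely many Gaussian variables. Every such convex function $\Psi$ satisfies
$\PP(\Psi<\E\Psi-r\sqrt{\operatorname{Var}\Psi})\le e^{-cr^2}$ for $r>1$, with
an absolute constant $c$ \cite{PV}. Hence $e^{-\mathcal V_\nu}$ is bounded in
$L^1$ when $|\nu|$ is bounded.
\end{proof}

Let $\A=\A_\delta$ be the convolution in $z$ with
$\delta^{-2}\mathfrak a(\cdot/\delta)$, where $\mathfrak a$ is a smooth, even,
positive definite probability density with compact support. Put
$\eta^\gamma_\delta=\exp(\gamma\A X-\frac{\gamma^2}2\E(\A X)^2)$.

\begin{lemma}\label{lem:sub}
For $0<\gamma<2$, $\E\|\eta^\gamma_\delta-\eta^\gamma\|_\flat\to0$ as
$\delta\to0$.
\end{lemma}

\begin{proof}
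We use the truncation of \cite{Ber}. The construction of $B$ applies to $\A$ in
place of $\rho_\e*$, and so do (B1), (B2), the convergence of $B_n$, and
Lemma~\ref{lem:mart}. Let
\[
Z=\eta^\gamma_\delta\,\one\{B_s\le2s\text{ for all }s\in[n,T]\}.
\]
Then $\E|\eta^\gamma_\delta-Z|$ is at most the probability that a Brownian
motion with drift $\gamma$ exceeds $2s$ at some time $s\ge n$. Also
$\E Z_s^2\le e^{(2\gamma-\gamma^2/2)s}$ for $s\ge n$, and
$2\gamma-\gamma^2/2<2$. By Lemma~\ref{lem:mart}(b),
\[
\E\|\eta^\gamma_\delta-e^{\gamma B_n-\gamma^2n/2}\|_\flat\to0
\qquad(n\to\infty),
\]
uniformly in $\delta$ with $T\ge n$. The same holds for $\delta=0$, by lower
semicontinuity of the norm. For fixed $n$ the exponential converges in $\LL$ as
$\delta\to0$.
\end{proof}

In our normalization, \cite[Theorem 18]{ADG} states the following. Let $V$ be
smooth, positive and convex, with $V,V',V''$ of at most exponential growth.
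Then
\begin{equation}\label{eq:ADG}
L\phi+\A^2[gV'(\phi)]=\sqrt8\,\pi\,\A\xi
\end{equation}
has a unique continuous solution of sufficiently small exponential growth. Its
trace $\phi(0,\cdot)$ has the law of $\A\varphi$ under the probability measure
proportional to $\exp(-\frac1{2\pi}\int gV(\A\varphi))\,\dd\mathsf P_0$.

\begin{proof}[Proof of Theorem~\ref{th:red}]
All the fields considered here are jointly stationary in $x_\perp$, by
uniqueness. So convergence in $\LL$ implies convergence of the traces at
$x_\perp=0$, in $L^1(\PP\otimes\dd z)$ on bounded sets.

Suppose first that $\nu=\sum_i\lambda_iq_{\gamma_i}^{-1}\delta_{\gamma_i}$ is a
finite sum with $0<\gamma_i<2$. Let $\phi_\delta$ solve \eqref{eq:ADG} with
\[
V(h)=\sum_i\lambda_i\gamma_i^{-1}
\exp\big(\gamma_ih-\tfrac12\gamma_i^2\E(\A X)^2\big).
\]
The integral $\int gV(\A\varphi)$ is non-negative and converges in probability
to $\mathcal V_\nu$ plus a constant \cite{Sha,Ber}. Hence the law of
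$\phi_\delta(0,\cdot)$ converges to $\kappa_{\nu,g}$.

On the other hand $\phi_\delta=\A X+\A u_\delta$, where
\[
u_\delta=-G\A\mu_\delta\le0,\qquad
\mu_\delta=g\sum_i\lambda_ie^{\gamma_i\A u_\delta}\eta^{\gamma_i}_\delta .
\]
Test $Lu_\delta=-\A\mu_\delta$ with $\omega u_\delta$. Since
$|r|e^{\gamma r}\le1/\gamma$ for $r\le0$,
\[
\|u_\delta\|^2\le C\int\omega|\A u_\delta|\mu_\delta
\le C\sum_i\int\omega\eta^{\gamma_i}_\delta .
\]
Take a subsequence along which the convergence in Lemma~\ref{lem:sub} is almost
sure. Then $u_\delta$ is almost surely bounded in $H$. Let $u$ be a weak limit
point. The functions $e^{\gamma_i\A u_\delta}$ are bounded in
$H\cap L^\infty$, so we may replace $\eta_\delta^{\gamma_i}$ by
$\eta^{\gamma_i}$ in $\mu_\delta$. They converge to $e^{\gamma_iu}$ locally in
$\tN^{\gamma_i}$-measure, hence locally in $\eta^{\gamma_i}$-measure. So $u$
solves \eqref{eq:limit}, and $u=u_{\nu,g}$. As $\E\|u_\delta\|^2\le C$, we
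obtain $\A u_\delta\to u_{\nu,g}$ in $\LL$. This proves the first claim for
such $\nu$.

These measures are dense in $\mathcal M$. The law of the trace is continuous in
$\nu$ by Theorem~\ref{th:limit}, and $\kappa_{\nu,g}$ is continuous in $\nu$ by
Lemma~\ref{lem:plane}. So the first claim holds for all $\nu$. The convergence
as $g\to1$ is again Theorem~\ref{th:limit}. The limit does not depend on the
sequence of cut-offs, so it is Euclidean invariant.
\end{proof}

\begin{remark}
For a single charge $\gamma<2\sqrt3-2$, the solution constructed in \cite{ADG}
is also a limit of the approximations \eqref{eq:ADG}. It therefore coincides
with ours.
\end{remark}

\appendix
\section{Brownian motion reflected at a concave barrier}\label{app}

We prove Lemma~\ref{lem:one}. Note that $\frac54\le b'\le2$ and
$0\le2s-b_s\le\frac34\log(1+s)$.

Let $0\le s<t\le T$, $y=b_s-a\ge0$ and $y'=b_t-h>0$. We claim that
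\begin{equation}\label{eq:pi}
\pi_{s,t}(a,h)=\theta\int_0^\infty p_{t-s}(h-a+\ell)
\Big(1-e^{-2(y+\ell)y'/(t-s)}\Big)\dd\ell,
\end{equation}
with $1\le\theta\le1+C(T+1-t)^{-1/2}$. Given $R_s=a$,
\[
R_t=\min\Big(a+B_t-B_s,\ \min_{s\le r\le t}(b_r+B_t-B_r)\Big).
\]
So $R_t>h$ exactly when the backward path $r\mapsto h-(B_t-B_r)$ stays below
$b$ on $[s,t]$ and ends below $a$. Condition on its endpoint $a-\ell$. The
bracket in \eqref{eq:pi} is the probability that the bridge stays below the
chord of $b$. Concavity gives $\theta\ge1$.

For the upper bound we use the Cameron--Martin formula, as in \cite{BBHR}. It
bounds the ratio of the probabilities for $b$ and for its chord by
\[
\E\exp\int_s^t|b''_r|\,(\mathsf y_r-\bar{\mathsf y}_r)\,\dd r .
\]
Here $\mathsf y$ is a three dimensional Bessel bridge from $y+\ell$ to $y'$,
and $\bar{\mathsf y}$ is the linear interpolation of its endpoints. Realize
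$\mathsf y$ as the norm of a Brownian bridge in $\R^3$ with a random endpoint.
Then $\mathsf y_r-\bar{\mathsf y}_r$ is at most the norm of a bridge from $0$
to $0$, whose coordinates have variance at most $t-r$. Put
\[
I=\int_s^t|b_r''|\sqrt{t-r}\,\dd r\le\tfrac32(T+1-t)^{-1/2}.
\]
By Jensen's inequality the ratio is at most $\E e^{I|\mathsf Z|}\le1+CI$, with
$\mathsf Z$ a standard Gaussian vector in $\R^3$. This proves \eqref{eq:pi}.

\emph{Proof of (a).} Take $s=a=0$. For $t\ge1$ and $h\le2t$, both $p_t(h)$ and
$\PP(B_t>h)$ are at most $C\,\PP(B_t>h+1)$. The lower bound follows by keeping
only $\ell\ge1$. For the upper bound, if $h\le t$ then $y'\ge t/4$ and we bound
the bracket by $1$. If $h\ge t$ we bound it by $2\ell y'/t$ and use
$p_t(h+\ell)\le p_t(h)e^{-\ell}$. For the second estimate, bound the bracket in
the same way and use $p_t(w)\le t^{-1/2}e^{2t-2w}$.

\emph{Proof of (b).} Put $\Lambda=e^{2(2s-b_s)}=s^{3/2}d_s$, so that
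$1\le\Lambda\le(1+s)^{3/2}$. We first show that, for $1\le s\le T-1$,
\begin{equation}\label{eq:harnack}
\pi_{s,T}(a,h)\le C(1+y)\Lambda e^{a^2/2s}\,\pi_T(h).
\end{equation}
For $h<0$ this is clear, since $\pi_T(0)\ge c$. For $0\le h<b_T$, insert in
\eqref{eq:pi} the bounds
\[
p_{T-s}(w-a)\le\sqrt{\frac T{T-s}}\,e^{a^2/2s}p_T(w),\qquad
1-e^{-2(y+\ell)y'/(T-s)}\le\frac T{T-s}
\Big(1-e^{-2\ell y'/T}+\frac{2yy'}T\Big),
\]
and apply (a). By \eqref{eq:harnack}, the non-decreasing function
$\Phi(a)=\E[f(R_T)|R_s=a]/\E f(R_T)$ satisfies
\[
\Phi(a)\le C(1+b_s-a)\Lambda e^{a^2/2s}.
\]
For $T=\infty$ the function $\EE_\gamma(s,\cdot)$ is non-decreasing and
satisfies the same bound, with $\Lambda=1$.

The event $\{R_s\le s\}$ contributes at most
$\Phi(s)^2\le Cs^5e^s\le Ce^{2s}d_s$ to $\E\Phi(R_s)^2$. Let $a_j=b_s-j$, for
the integers $j\ge0$ with $a_j>s$. By (a),
$\PP(R_s>a_j-1)\le C(1+j)s^{-3/2}e^{-a_j^2/2s}$. Moreover
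\[
e^{a_j^2/2s}\le e^{b_s^2/2s-j}\le Ce^{2s-j}/\Lambda .
\]
So the remaining contribution is at most
$C\sum_j(1+j)^3e^{-j}\Lambda s^{-3/2}e^{2s}\le Ce^{2s}d_s$.

\emph{Proof of (c) and (d).} Let
$\psi_\gamma(y)=(1-e^{-(4-2\gamma)y})/(4-2\gamma)$, with $\psi_2(y)=y$. Then
\[
\partial_a\EE_\gamma(n,a)=\gamma(4-\gamma)e^{\gamma a-\gamma^2n/2}
\psi_\gamma(2n-a).
\]
Suppose that $\gamma>0$, so that $2y'/t\to4-2\gamma$. Under the hypotheses of
(d), dominated convergence in \eqref{eq:pi} gives
\[
\frac{\pi_{n,t}(a,h-v)}{\theta\,p_t(h)\,2y'/t}\to
\int_0^\infty e^{\gamma(v+a-\ell)-\gamma^2n/2}\psi_\gamma(2n-a+\ell)\,\dd\ell
=\frac{e^{\gamma v}\EE_\gamma(n,a)}{\gamma(4-\gamma)} .
\]
For $n=a=v=0$ this limit needs neither $y'\to\infty$ nor $T-t\to\infty$, and it
is (c). Dividing the two limits gives (d), since there $\theta\to1$.

Suppose that $\gamma=0$. Then the bracket in \eqref{eq:pi} lies between
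$1-e^{-\ell}$ and $1$. Also $p_t(w_+)/\PP(B_t>w)\to0$ whenever $w_+/t\to0$.
Hence
\[
\pi_{n,t}(a,h-v)\sim\PP(B_{t-n}>h-v-a)\sim\PP(B_t>h)\sim\pi_t(h),
\]
which is (d) because $\EE_0=1$. \qed

\end{document}
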